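\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{Twistor Spaces and the Complete Solution of the Generalized Killing Equations on Anisotropic Taub NUT Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the generalized Killing equations, to all orders in the momenta and the Grassmann variables, on every complete non-flat hyper-K\"ahler four-manifold with Taub--NUT (ALF) asymptotics. These spaces define regular static solutions of the 5D vacuum Einstein equations. The Killing tensors of all ranks are generated by the metric and the Killing vectors, except on the one-centre and two-centre spaces, where the known quadratic integrals are the only further generators. In particular, the Atiyah--Hitchin metric and the multi-Taub--NUT metrics with three or more centres have no irreducible Killing tensor of any rank. Every conformal Killing tensor agrees with a Killing tensor up to traces. For the spinning particle we give generators for all polynomial integrals of motion. On the two-centre space the quadratic integral has no polynomial spinning extension, and the algebra of integrals is not finitely generated.

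\vskip5pt
PACS 04.20.Jb, 04.50.Cd, 02.40.Ky, 11.30.Pb
\end{abstract}

\section{Introduction}

The Euclidean Taub--NUT metric appears in physics as a gravitational instanton \cite{haw}, as the Kaluza--Klein monopole \cite{kk} and, with negative mass, in the scattering of BPS monopoles \cite{gm}. Its geodesics have a conserved Runge--Lenz vector, which is built from four Killing--Yano tensors \cite{gm,gr}. The same tensors give supersymmetries of the spinning particle, obtained as particular solutions of the generalized Killing equations \cite{grh,vh,vv}.

Vacaru and Tintareanu-Mircea \cite{vt} proposed to carry these integrals over to anisotropic Taub--NUT vacua, in which the parameter $m$ varies with the angles or with the fifth coordinate. We cannot take over their metrics as they stand. They rest on a change of coordinate with $d\chi+n_0\cos\theta\,d\varphi=d\varsigma+n_0\cos\theta\,d\theta$, which is impossible for $n_0\neq0$ because only the right side is closed. Their Killing equations also refer to a connection with torsion, whereas we use the Levi-Civita connection.

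We keep the two properties on which their spinning algebra depends: the vacuum equations and three covariantly constant Killing--Yano tensors. By an \emph{anisotropic Taub--NUT space} we mean a complete, connected, non-flat hyper-K\"ahler four-manifold $(M,g)$ which is ALF, that is, has cubic volume growth and faster than quadratic curvature decay. Then $-dt^2+g$ solves the 5D vacuum equations. By the theorems of Minerbe \cite{min} and of Chen and Chen \cite{cc}, every such space belongs to one of two families.

\begin{enumerate}
\item \emph{Type A} consists of the multi-Taub--NUT metrics
\begin{equation}\label{gh}
g=U\,d\vec r^{\,2}+U^{-1}(dx^5+A)^2,\quad dA=*dU,\quad U=1+\sum_{i=1}^n\frac{\mu}{|\vec r-\vec a_i|},
\end{equation}
with $\mu=4m>0$ and $n\geq1$ distinct centres. The isotropic Taub--NUT space has $n=1$.

\item \emph{Type D} consists of the $D_k$ metrics \cite{ck,ch}. They depend on $k\geq0$ points $\vec a_\alpha\in\mathbb{R}^3$ with $\vec a_\alpha\neq\pm\vec a_\beta$ for $\alpha\neq\beta$, and translation along the fifth coordinate is only an asymptotic symmetry. The case $k=0$ is the Atiyah--Hitchin metric \cite{ah}, and $k=1$, $\vec a_1=0$ is its double cover.
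\end{enumerate}

Earlier work on these spaces concerns low ranks. Gibbons and Ruback \cite{gr} found a quadratic integral for $n=2$. Valent \cite{val} classified the quadratic integrals of local multi-centre metrics under invariance assumptions, and left the higher ranks open. For the Atiyah--Hitchin metric, the existence of even a quadratic hidden symmetry was raised as a problem in \cite{vby}. There is numerical evidence of chaos \cite{ffk}, and Araneda \cite{ara} excluded non-constant conformal Killing--Yano tensors. At zero Kaluza--Klein charge, the geodesics of (\ref{gh}) reduce to the Newtonian $n$-centre problem. The known results on that problem \cite{ncentre} obstruct complete integrability, but do not determine the integrals that remain. For the spinning particle we know of no completeness theorem, even on the isotropic space.

Our purpose is to find all polynomial integrals of motion on all spaces of types A and D. Theorem \ref{th1} does this for the spinless particle. It settles the Atiyah--Hitchin question in every rank, and Valent's question for the metrics (\ref{gh}). Theorem \ref{th2} does it for the spinning particle, and so replaces the particular solutions of \cite{vv,vt} by the general solution.

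Two ideas in the proof are borrowed. The null geodesics of a half-flat space are described by the cotangent bundle of its twistor space \cite{leb}. The comparison of a degree bound at infinity with orders of vanishing at singular points goes back to work on systems with two degrees of freedom \cite{kol}.

The sections are arranged as follows.

Section 2 turns Killing tensors into holomorphic tensors on twistor space and recalls the twistor spaces of both types.

Section 3 derives the restrictions on such tensors, and Section 4 solves them and lists the Killing tensors.

Section 5 introduces the spinning particle and solves the homogeneous part of the generalized Killing equations. Section 6 solves the full system.

Section 7 contains concluding remarks.

\section{Killing Tensors and Twistor Spaces}

This section fixes the notation and restates the Killing equations as a problem of complex geometry.

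\subsection{Killing and conformal Killing tensors}

We identify symmetric tensors with smooth complex functions on $T^*M$ which are polynomial in the momentum $\Pi$, and put $H=\frac12g^{\mu\nu}\Pi_\mu\Pi_\nu$. The Killing tensors, defined by $\{H,K\}=0$, form a graded algebra $\cK$. We call $K$ conformal Killing if $\{H,K\}$ is divisible by $H$. A polynomial which vanishes on the complex null cone is divisible by $H$, and $HK\in\cK$ implies $K\in\cK$.

Killing tensors and trace-free conformal Killing tensors are parallel sections of connections constructed from $g$ \cite{bceg}. Since $g$ is analytic, they are analytic, and local solutions continue along all paths.

The complexified cotangent bundle has a parallel splitting $E\oplus E$, where the spin bundle $E$ carries a symplectic form $\langle\,,\rangle$. We write
\[
\Pi=(\lambda_0,\lambda_1),\qquad 2H=\langle\lambda_0,\lambda_1\rangle .
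\]
The covectors of type $(1,0)$ for the complex structure labelled by $\zeta\in\PP^1$ are the null covectors $(\lambda,\zeta\lambda)$. The K\"ahler forms $f_1,f_2,f_3$ span $\Lambda^+$, and $\Lambda^-=S^2E$.

\subsection{The twistor transform}

Let $Z\simeq M\times\PP^1$ be the twistor space \cite{pen}, and let
\[
R=\bigoplus_{s\geq0}H^0(Z,S^sTZ)
\]
be the algebra of holomorphic functions on $T^*Z$ which are polynomial on the fibres. A covector $(\lambda,\zeta\lambda)$ at a point of $M$ pulls back to a covector of $Z$ over $\zeta$.

\begin{lemma}\label{transform}
For each conformal Killing tensor $K$ there is a unique $\widehat K\in R$ which agrees with $K$ on all covectors $(\lambda,\zeta\lambda)$. The map $K\mapsto\widehat K$ is a graded homomorphism onto $R$, and its kernel consists of the multiples of $H$. The elements of $R$ of degree one come from Killing vectors.
\end{lemma}

\begin{proof}
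Let $M_\CC$ be the complex manifold of twistor lines near the real ones. Its tangent vectors are the sections of the normal bundles of the lines. A nonzero covector of $Z$ which is conormal to a line therefore defines a covector of $M_\CC$. This covector is null, and every nonzero null covector arises exactly once in this way.

We obtain a holomorphic map $\Phi$ from the 7D manifold of nonzero null covectors to $T^*Z$, and $\Phi$ pulls the Liouville form back to the Liouville form. On $H=0$ the symplectic form has rank six, and its kernel is the direction of the geodesic flow. Hence $\Phi$ is a submersion whose local fibres are null geodesics.

A conformal Killing tensor of degree $s$ is thus locally of the form $\widehat K\circ\Phi$. Over the real points $\Phi$ is an embedding, so the germs $\widehat K$ patch to a homogeneous holomorphic function near its image. In each fibre $\CC^3$ of $T^*Z$, this function is defined near $\CC^2\setminus0$. Its $j$th transverse Taylor coefficient is holomorphic on $\CC^2\setminus0$ and homogeneous of degree $s-j$. It is therefore a polynomial, and it vanishes for $j>s$. So $\widehat K\in R$. Uniqueness holds because a holomorphic function which vanishes over the real points vanishes identically.

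Conversely, let $F\in R$ be homogeneous. Then $F\circ\Phi$ is holomorphic and homogeneous on each null cone, so it is the restriction of a trace-free polynomial. It is constant along null geodesics, which proves surjectivity. The statement on the kernel is immediate.

Finally, let $\mathcal{L}_Xg=2\phi g$, where we may take $X$ real. Ricci-flatness gives $\nabla^2\phi=0$. A nonzero parallel vector would make a hyper-K\"ahler four-manifold flat, so $\phi$ is constant. A complete non-flat manifold has no proper homothety, so $\phi=0$.
\end{proof}

\subsection{Twistor spaces of anisotropic Taub NUT metrics}

We use the descriptions of \cite[Section 2]{cc} and \cite[Section 2]{ch}, with a convenient choice of scale. The surface $T\PP^1$ has charts $(\zeta,\eta)$ and $(\tilde\zeta,\tilde\eta)=(1/\zeta,\eta/\zeta^2)$. Points $\vec a\in\mathbb{R}^3$ correspond linearly to real quadratic polynomials $a(\zeta)$, and one coordinate axis corresponds to the multiples of $\zeta$. A prime on such a polynomial denotes $d/d\zeta$. In both types, $Z$ is obtained from the variety below by resolving the singular points of finitely many fibres over $\PP^1$.

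\subsubsection{Type A:}

The equation and the gluing are
\begin{equation}\label{A}
\xi_+\xi_-=\prod_{i=1}^n\bigl(\eta-a_i(\zeta)\bigr),\qquad
\tilde\xi_\pm=\zeta^{-n}e^{\pm\eta/\zeta}\xi_\pm .
\end{equation}
Translations of $x^5$ multiply $\xi_\pm$ by opposite phases.

\subsubsection{Type D:}

With $c=\prod_\alpha(-ia_\alpha)$, the equation is
\begin{equation}\label{D}
x^2-zy^2-2cy=\frac1z\Bigl(c^2-\prod_{\alpha=1}^k(z-a_\alpha^2)\Bigr).
\end{equation}
Put $z=\eta^2$ and $\rho_\pm=zy+c\pm\eta x$. Then $\rho_+\rho_-=\prod(\eta^2-a_\alpha^2)$, and the gluing is $\tilde\rho_\pm=\zeta^{-2k}e^{\pm\eta/\zeta}\rho_\pm$.

If no $\vec a_\alpha$ is zero we set $\xi_\pm=\rho_\pm$. If one of them is zero, then $c=0$ and we set $\xi_\pm=i(x\pm\eta y)$. In either case, the double cover of $Z\setminus\{z=0\}$ is the part $\eta\neq0$ of the space (\ref{A}) whose centres are the nonzero points $\pm\vec a_\alpha$. In type D, the word ``centres'' and the number $n\geq0$ will refer to these points.

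\subsubsection{Twistor momenta:}

Let $Z^\circ$ be the part $\xi_+\neq0$ of (\ref{A}). It is a $\CC^*$-bundle over $T\PP^1$. Let $(\ell,u,w)$ be the momenta conjugate to $(\zeta,\eta,\log\xi_+)$, and put $v=\eta u$. The momenta transform by
\begin{equation}\label{mom}
\tilde w=w,\qquad \tilde u=\zeta^2u-\zeta w,\qquad
\tilde\ell=-\zeta^2\ell-2\zeta\eta u+(\eta-n\zeta)w .
\end{equation}
It follows that, for every quadratic polynomial $e(\zeta)$, the vector fields
\begin{equation}\label{PT}
P_e=eu-\tfrac12e'w,\qquad T_e=e\ell+e'\bigl(v+\tfrac n2w\bigr)-\tfrac12e''\eta w
\end{equation}
are holomorphic on $Z^\circ$. They lift the translations and rotations of $\mathbb{R}^3$. We write $P_j,T_j$ when $e=\zeta^j$.

An expression which is holomorphic on $Z^\circ$ and along all but finitely many fibres of $Z$ belongs to $R$, because the remaining set has codimension two. In type A this applies to $w$. It also shows that
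\begin{equation}\label{rot}
T_e\in R\quad\text{if all centres are multiples of }e .
\end{equation}
Indeed, in type A one then has $T_e\xi_\pm=(\frac n2e'\mp\frac12e''\eta)\xi_\pm$. In type D one has $T_ez=2e'z$ and
\[
T_ex=(k-1)e'x-\tfrac12e''(zy+c),\qquad T_ey=(k-2)e'y-\tfrac12e''x .
\]

\section{Killing Equations in Twistor Variables}

Throughout this section, $F$ is a nonzero homogeneous element of $R$. We regard it as a function on $T^*Z^\circ$, defined in type D at first only for $\eta\neq0$.

\subsection{Independence of the fifth coordinate}

\begin{lemma}\label{inv}
The coefficients of $F$, as a polynomial in $\ell,u,w$, do not depend on $\xi_+$.
\end{lemma}

\begin{proof}
Over the region $|\eta|>1+|\zeta|^2$, expand $F$ in a Laurent series in $\xi_+$. Suppose that the term in $\xi_+^l$ is nonzero for some $l\neq0$. Let $h$ be its leading coefficient in the lexicographic order $\ell>u>w$, and let $\tilde h$ be the corresponding coefficient in the second chart. Since (\ref{mom}) is triangular,
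\[
h(\zeta,\eta)=\pm\zeta^{N}e^{l\eta/\zeta}\,\tilde h(\tilde\zeta,\tilde\eta)
\]
for an integer $N$. Expand $h=\sum h_{ij}\zeta^i\eta^j$, where $i\geq0$ and $j\in\mathbb{Z}$. Its part of total degree $d$ is $\zeta^dh_d(\omega)$, with $\omega=\eta/\zeta$. Only powers $\omega^j$ with $j\leq d$ occur, so $h_d$ is meromorphic at $\omega=\infty$. The same holds for $\tilde h$, and $\tilde\eta/\tilde\zeta=\omega$.

We obtain $h_d=\pm e^{l\omega}\tilde h_{N-d}$. The exponential has an essential singularity at infinity, so every $h_d$ vanishes. This is a contradiction. The assertion extends from the region to the whole domain by analytic continuation.
\end{proof}

We write $F=w^aG$, with $G$ not divisible by $w$. We denote by $s$ the degree of $G$, and call
\[
\bar F=G|_{w=0}
\]
the \emph{lowest coefficient} of $F$.

\subsection{Regularity at $z=0$ in type D}

\begin{lemma}\label{log}
In type D, $F$ is holomorphic on all of $T^*Z^\circ$. Every monomial $\eta^iu^j\ell^{s-j}$ of $\bar F$ satisfies $i\geq j+a$.
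\end{lemma}

\begin{proof}
Write $\xi_\pm=\alpha\pm\eta\beta$, where $(\alpha,\beta)$ is $(zy+c,x)$ or $(ix,iy)$, and put $\Delta(\zeta,z)=\xi_+\xi_-$. For generic $\zeta$, take a point of (\ref{D}) with $z=\beta=0$. There $\alpha\neq0$, and $(\zeta,z,\beta)$ are local coordinates. So are $(\zeta,z,t)$, where
\[
t=\frac1{2\eta}\log\frac{\xi_+}{\xi_-}=\frac\beta\alpha+O(z),\qquad
\log\xi_+=\eta t+\tfrac12\log\Delta .
\]
Put $\ell_*=\ell+\frac w2\partial_\zeta\log\Delta$ and $u_*=u+\frac w2\partial_\eta\log\Delta$. The momenta of the chart $(\zeta,z,t)$ satisfy
\[
\ell_*=\pi_\zeta,\qquad \eta u_*=2z\pi_z-t\pi_t,\qquad \eta w=\pi_t .
\]
By Lemma \ref{inv}, $F=\sum_m\eta^mF_m(\ell_*,\eta u_*,\eta w)$, where the $F_m$ are polynomials whose coefficients depend only on $\zeta$. Setting $t=0$ shows that $m$ is bounded below.

As $\eta\to0$ with $t$ and the $\pi$'s fixed, the lowest term is $\eta^mF_m(\pi_\zeta,-t\pi_t,\pi_t)$. It is nonzero, since its three arguments are independent. Regularity of $F$ therefore forces $m\geq0$, which gives the inequality. It also shows that the coefficients of $F$ are holomorphic at generic points of $\eta=0$, and hence everywhere by Hartogs' theorem.
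\end{proof}

\subsection{The degree bound}

\begin{lemma}\label{euclid}
In both types, $G$ is a polynomial with constant coefficients in $w,P_j,T_j$. Consequently, $\bar F$ is a homogeneous polynomial of degree $s$ in
\begin{equation}\label{bars}
u,\quad\zeta u,\quad\zeta^2u,\quad \ell,\quad \zeta\ell+v,\quad \zeta^2\ell+2\zeta v .
\end{equation}
\end{lemma}

\begin{proof}
From (\ref{PT}) we have
\begin{gather}
\begin{pmatrix}P_0&P_1+w/2\\P_1-w/2&P_2\end{pmatrix}
=\begin{pmatrix}u\\\zeta u-w\end{pmatrix}\begin{pmatrix}1&\zeta\end{pmatrix},\label{rank1}\\
T_0=\ell,\qquad T_1-\zeta T_0=\eta u+\tfrac n2w,\qquad T_2-2\zeta T_1+\zeta^2T_0=-\eta w.\label{tri}
\end{gather}
The seven functions $w,P_j,T_j$ therefore map $T^*Z^\circ/\CC^*$ into the variety $W\subset\CC^7$ given by
\[
P_1^2-P_0P_2=\tfrac14w^2,\qquad P_0T_2-2P_1T_1+P_2T_0=\tfrac n2w^2 .
\]
This variety is smooth of dimension five outside the 3D subspace $W_0=\{P=w=0\}$. It is thus a complete intersection which is regular in codimension one, and so it is normal.

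At a point of $W\setminus W_0$, the matrix in (\ref{rank1}) has rank one and determines $\zeta\in\PP^1$, $u$ and $w$. By (\ref{tri}), the pair $(\ell,\eta)$ then parametrizes bijectively the affine plane of admissible values of $T$. The same calculation applies in the second chart. Hence the part $(u,w)\neq0$ of $T^*Z^\circ/\CC^*$ is biholomorphic to $W\setminus W_0$.

By Lemmas \ref{inv} and \ref{log}, $G$ is a holomorphic function on $W\setminus W_0$. It extends to $W$ by normality. Being homogeneous, it is a polynomial.
\end{proof}

From now on we regard $\bar F$ as a polynomial in the independent variables $u,v,\ell$, with coefficients in $\CC[\zeta]$. With $\vartheta=\zeta+2v/\ell$, the last three functions in (\ref{bars}) are
\begin{equation}\label{sym}
\ell,\qquad \tfrac12\ell(\zeta+\vartheta),\qquad \ell\zeta\vartheta .
\end{equation}
In particular, $\ell^{-s}\bar F|_{u=0}$ is a \emph{symmetric} polynomial in $\zeta$ and $\vartheta$.

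\subsection{Regularity at the centres}

For each centre put $v_i=v-a_iu$ and $\ell_i=\ell+a_i'u$. Give $u,\ell_i,v_i$ the weights $-1,0,1$, and let $\nu_i$ denote the lowest weight occurring in a polynomial. The function $\nu_i$ is additive on products.

\begin{lemma}\label{nut}
For every centre, $\nu_i(\bar F)\geq0$.
\end{lemma}

\begin{proof}
For generic $\zeta$, the functions $\zeta$, $\xi=\xi_+$ and $\rho=(\eta-a_i)/\xi_+$ are coordinates on (\ref{A}) near $\eta=a_i$. Their momenta satisfy
\begin{equation}\label{chart}
\ell_i=\pi_\zeta,\qquad v_i=\rho\pi_\rho,\qquad w=\xi\pi_\xi-\rho\pi_\rho,\qquad u(v_i+w)=\pi_\xi\pi_\rho .
\end{equation}
The hypersurface $w=0$ is reduced and irreducible, and is not contained in $\xi=0$. So $G=F/w^a$ is holomorphic in this chart.

On $w=0$ we have $\pi_\xi=\rho u$ and $\pi_\rho=\xi u$. Replace $(\xi,\rho,u)$ by $(\varepsilon\xi,\varepsilon\rho,u/\varepsilon)$, keeping $\ell_i$ fixed. The momenta of the chart do not change, so $\bar F$ stays bounded as $\varepsilon\to0$. Since $v_i$ is multiplied by $\varepsilon$, no negative weight can occur.
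\end{proof}

\begin{lemma}\label{pair}
Let $n\geq2$. Choose the axes so that $b_{12}=a_1-a_2$ is a multiple of $\zeta$, and put
\[
j_{12}=b_{12}\ell_1+b_{12}'v_1=b_{12}\ell_2+b_{12}'v_2 .
\]
Then $\bar F$ is a polynomial in $j_{12}$ and $v_1v_2$ with constant coefficients. If $n\geq3$, it is a constant multiple of $j_{12}^s$, and $s=0$ unless all the centres are collinear.
\end{lemma}

\begin{proof}
Since $v_2=v_1+b_{12}u$, the forms $v_1,j_{12},v_2$ are a basis of the linear forms over $\CC[\zeta,\zeta^{-1}]$. Their lowest parts for $\nu_1$ are the independent forms $v_1$, $b_{12}\ell_1$, $b_{12}u$, of weights $1,0,-1$. By Lemma \ref{nut}, the exponent of $v_1$ is at least that of $v_2$ in every monomial of $\bar F$. The second centre gives the opposite inequality. Hence
\[
\bar F=\sum_mc_m(\zeta)\,(v_1v_2)^m\,j_{12}^{s-2m},
\]
where the $c_m$ are Laurent polynomials.

At $u=0$, the functions $v_1v_2$ and $j_{12}$ become constant multiples of $\ell^2(\vartheta-\zeta)^2$ and $\ell(\vartheta+\zeta)$. So the part of $\ell^{-s}\bar F|_{u=0}$ of degree $s+l$ in $(\zeta,\vartheta)$ is $\zeta^l$ times a symmetric polynomial. This part must itself be symmetric, so it vanishes for $l\neq0$. Thus the $c_m$ are constants.

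It follows that $\bar F$ is a constant times a product of factors $j_{12}$ and $v_1v_2+\beta j_{12}^2$, with $\beta\in\CC$. For any third centre, put $f=a_3-a_1$ and $\delta=b_{12}'f-b_{12}f'$. Then
\[
v_1=v_3+fu,\qquad v_2=v_3+(a_3-a_2)u,\qquad j_{12}=b_{12}\ell_3+b_{12}'v_3+\delta u .
\]
So $\nu_3(j_{12})\leq0$, with equality exactly when $\delta=0$, that is, when the three centres are collinear. In $v_1v_2+\beta j_{12}^2$, the coefficients of $u\ell_3$ and $u^2$ are $2\beta b_{12}\delta$ and $f(a_3-a_2)+\beta\delta^2$. They cannot both vanish, so this factor has $\nu_3<0$. Additivity of $\nu_3$ and Lemma \ref{nut} finish the proof.
\end{proof}

\section{Killing Tensors of Anisotropic Taub NUT Metrics}

We now compute $R$ and translate the result back to $M$.

\subsection{Holomorphic solutions}

To prove that $R$ equals a graded subalgebra $R'$, it is enough to find, for each homogeneous $F\in R$, an element of $R'$ with the same exponent $a$ and the same lowest coefficient. Subtracting it increases $a$, and $a$ is bounded by the degree of $F$.

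\subsubsection{Type D:}

By Lemma \ref{euclid}, the monomials $\eta^iu^j\ell^{s-j}$ of $\bar F$ have $i\leq j$. Together with Lemma \ref{log}, this gives $a=0$ and $i=j$. So $\bar F=\bar F|_{u=0}$ is a polynomial in the three functions $T_j|_{w=0}$.

If $n=0$, then (\ref{rot}) gives $R=\CC[T_0,T_1,T_2]$. If $n\geq2$, apply Lemma \ref{pair} with $a_2=-a_1$. Now $j_{12}$ is a multiple of $T_1|_{w=0}$, while $v_1v_2=v^2-a_1^2u^2$ depends on $u$. Thus $\bar F$ is a multiple of $j_{12}^s$. We obtain $R=\CC[T_1]$ if the centres are collinear, and $R=\CC$ otherwise.

\subsubsection{Type A with three or more centres:}

If the centres are collinear, we place the origin on their line. Lemma \ref{pair} and (\ref{rot}) then give $R=\CC[w,T_1]$. Otherwise they give $R=\CC[w]$.

\subsubsection{Type A with two centres:}

Take $a_{1,2}=\pm b\zeta$ and define
\begin{equation}\label{gamma}
\gamma=T_1^2-T_0T_2-b^2P_1^2=(v+w)^2+\eta w\ell-b^2(\zeta u-\tfrac12w)^2 .
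\end{equation}
Expanding, we find
\[
\gamma=(\eta+b\zeta)\,u(v_1+w)+(1-b)wv_1+\eta w\ell_1+(1-\tfrac14b^2)w^2 .
\]
This is regular in the chart (\ref{chart}) of the first centre. Changing the sign of $b$ gives regularity at the second. So $\gamma\in R$. Since $\gamma|_{w=0}=v_1v_2$, Lemma \ref{pair} gives $R=\CC[w,T_1,\gamma]$.

The functions $\zeta,\eta,w,T_1,\gamma$ are algebraically independent. Indeed, at fixed generic values of the first four, $\gamma$ is a nonconstant quadratic polynomial in $u$.

\subsubsection{The isotropic space:}

Take $n=1$ and $a_1=0$, and define
\[
\kappa=u(v+w)+w\ell .
\]
This function is regular in the chart (\ref{chart}), and (\ref{mom}) gives $\zeta^2\kappa=\tilde u(\tilde\eta\tilde u+w)-w\tilde\ell$. Hence $\kappa$, $\zeta\kappa$ and $\zeta^2\kappa$ belong to $R$.

\begin{lemma}\label{one}
For $n=1$, the algebra $R$ is generated by $w$, $T_j$ and $\zeta^j\kappa$, where $j=0,1,2$. Moreover:
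\begin{enumerate}
\item[(i)] if $F,\zeta F\in R$, then $F\in\kappa R+\zeta\kappa R$;
\item[(ii)] if $F,\zeta F,\zeta^2F\in R$, then $F\in\kappa R$;
\item[(iii)] the ideal $I=(w,\kappa,\zeta\kappa,\zeta^2\kappa)$ is prime, and $R/I$ is the polynomial ring in $T_0,T_1,T_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V_{p,m}$ be the space of polynomials of degree at most $p$ in $\zeta$ and at most $m$ in $\vartheta$. For $p\geq1$, the products of $V_{p,0}$ with $1$, $\zeta+\vartheta$ and $\zeta\vartheta$ span $V_{p+1,1}$. By induction, for $p\geq1$,
\begin{equation}\label{span}
V_{p+m,m}\ \text{is spanned by}\ \zeta^j\sigma,\qquad 0\leq j\leq p,\quad \sigma\in V_{m,m}\ \text{symmetric}.
\end{equation}

By (\ref{bars}) and (\ref{sym}), the coefficient of $u^i$ in $\bar F$ lies in $\ell^{s-i}V_{s+i,s-i}$. By Lemma \ref{nut} it is divisible by $v^i$, where $v=\frac12\ell(\vartheta-\zeta)$. Therefore
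\[
\bar F=\sum_i(uv)^i\,\ell^{s-2i}h_i,\qquad h_i\in V_{s,s-2i},
\]
with $h_0$ symmetric. For $i\geq1$, apply (\ref{span}) with $p=2i$. Since $\kappa|_{w=0}=uv$, we see that $\bar F$ is the value at $w=0$ of a polynomial in $T_j$ and $\zeta^j\kappa$. This proves the statement on generators.

In (i), both $\bar F$ and $\zeta\bar F$ have the form just found. So $h_0=0$ and $h_i\in V_{s-1,s-2i}$. We apply (\ref{span}) with $p=2i-1$, subtract the resulting element of $w^a(\kappa R+\zeta\kappa R)$, and repeat.

In (ii), apply (i) to $F$ and to $\zeta F$. Then $F/\kappa$ lies in both $R+\zeta R$ and $\zeta^{-1}R+R$, so it is holomorphic over both charts of $\PP^1$.

For (iii), set $w=0$ and then $u=0$ at fixed $v$. This homomorphism annihilates $I$ and sends the $T_j$ to the independent functions (\ref{sym}).
\end{proof}

\subsection{Integrals of motion of spinless particles}

For the metric (\ref{gh}), write $2H=U^{-1}\vec p^{\,2}+Uq^2$, where $q$ is the Kaluza--Klein charge and $\vec p$ is the mechanical momentum. Put $\vec L=\vec r\times\vec p$. The transform $\widehat q$ is a nonzero multiple of $w$.

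We use two known existence results. For $n=1$, the vectors
\begin{equation}\label{RL}
\vec J=\vec L+\mu q\frac{\vec r}r,\qquad \vec N=\vec p\times\vec L-Uq\vec L-\mu H\frac{\vec r}r
\end{equation}
are conserved, and $\vec N+q\vec J$ is the usual Runge--Lenz vector \cite{gm,val}. For $n=2$, with centres $\pm\vec a$, there is a quadratic integral $C$ which reduces to $\vec L^2+(\vec a\cdot\vec p)^2$ at $q=H=0$ \cite{gr,val}. On an axisymmetric space, $J$ denotes the angular momentum about the axis.

\begin{theorem}\label{th1}
On an anisotropic Taub--NUT space, the algebra $\cK$ of Killing tensors of all ranks is generated by $H$ and the following integrals.
\begin{center}
\begin{tabular}{lll}
Type & Configuration & Further generators\\ \hline
A & $n=1$ & $q,\ \vec J,\ \vec N$\\
A & $n=2$ & $q,\ J,\ C$\\
A & $n\geq3$, collinear & $q,\ J$\\
A & $n\geq3$, not collinear & $q$\\
D & Atiyah--Hitchin or its double cover & $\vec J$\\
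D & the $\vec a_\alpha$ span a line & $J$\\
D & all other cases & none
\end{tabular}
\end{center}
Except in the first row, $H$ and these generators are algebraically independent. In every row, each conformal Killing tensor differs from a Killing tensor by a multiple of $H$.
\end{theorem}

\begin{proof}
We first show that $\cK$ maps onto $R$. By Lemma \ref{transform}, the generators of degree one come from Killing vectors. These are $q$ and the angular momenta in the table.

Generators of higher degree occur only in the first two rows. There are three and one of them respectively, all of degree two. At $q=H=0$, the components of $\vec N=-(\vec r\cdot\vec p)\vec p$ are linearly independent and linear in $\vec r$, while $C$ has a nonzero part of degree zero in $\vec r$. Products of two Killing vectors are homogeneous of degree two in $\vec r$ there. So the $\widehat N_i$, respectively $\widehat C$, are independent modulo such products, and can replace the quadratic generators of $R$.

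Surjectivity gives the statement on conformal Killing tensors. For $K\in\cK$, subtract a polynomial in the listed generators which has the same transform. The remainder is $HK_1$, where $K_1\in\cK$ has lower degree, and we conclude by induction. Algebraic independence follows from that of the generators of $R$, which is seen from (\ref{tri}) and the remark after (\ref{gamma}).
\end{proof}

\begin{corollary}
Except in type A with $n\leq2$, the geodesic flow does not have four independent commuting integrals which are real analytic on $T^*M$.
\end{corollary}

\begin{proof}
The Taylor coefficients in $\Pi$ of an analytic integral lie in $\cK$. So the integral is functionally dependent on the generators of $\cK$. In the last five rows there are at most three generators, or else they are $H$ and $\vec J$. In the latter case, the differentials of four independent integrals would generically span the same space as $dH$ and the $dJ_i$. If those integrals commuted, so would the $J_i$, which is false.
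\end{proof}

\section{Spinning Particles and Integrals of Motion}

We next add the Grassmann variables and determine the possible leading terms of an integral of motion.

\subsection{Action, brackets and generalized Killing equations}

The spinning particle has the Lagrangian $\frac12g_{\mu\nu}(\dot x^\mu\dot x^\nu+i\psi^\mu D\psi^\nu/D\tau)$ and the Hamiltonian $H$. Its Poisson--Dirac bracket is \cite{grh,vv}
\[
\{F,G\}=D_\mu F\frac{\partial G}{\partial\Pi_\mu}-\frac{\partial F}{\partial\Pi_\mu}D_\mu G
-\mathcal{R}_{\mu\nu}\frac{\partial F}{\partial\Pi_\mu}\frac{\partial G}{\partial\Pi_\nu}
+i(-1)^{a_F}\frac{\partial F}{\partial\psi^\mu}\frac{\partial G}{\partial\psi_\mu}.
\]
Here $D_\mu$ is the horizontal covariant derivative, $a_F$ is the parity of $F$, and $\mathcal{R}_{\mu\nu}=\frac i2\psi^\rho\psi^\sigma R_{\rho\sigma\mu\nu}$. We identify functions of $\psi$ with differential forms.

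Let $\cA$ be the algebra of integrals $\cJ=\cJ_0+\dots+\cJ_4$ which are polynomial in $\Pi$, where $\cJ_p$ has degree $p$ in $\psi$. The generalized Killing equations are the coefficients, in powers of $\Pi$, of
\begin{equation}\label{gke}
d_0\cJ_p+d_2\cJ_{p-2}=0,\qquad d_0=\Pi^\mu D_\mu,\quad d_2=-\mathcal{R}_{\mu\nu}\Pi^\nu\frac{\partial}{\partial\Pi_\mu}.
\end{equation}
The first nonzero $\cJ_p$ is called the \emph{leading term} of $\cJ$. It satisfies $d_0\cJ_p=0$, so it is parallel along geodesics.

The following solutions are known \cite{grh,vh,vv}:
\[
Q_0=\Pi_\mu\psi^\mu,\qquad Q_i=f_{i\mu\nu}\Pi^\mu\psi^\nu,\qquad S_i=\tfrac i4f_{i\mu\nu}\psi^\mu\psi^\nu .
\]
In addition, each Killing vector $X$ gives an integral $\cJ_X$, equal to $X^\mu\Pi_\mu$ plus a term quadratic in $\psi$. Each Killing--Yano tensor $f$ gives a supercharge, equal to $f_{\mu\nu}\Pi^\mu\psi^\nu$ plus a term cubic in $\psi$. These added terms do not involve $\Pi$. The brackets $\{Q_0,S_i\}$, $\{Q_1,S_1\}$ and $\{Q_1,Q_1\}$ are nonzero multiples of $Q_i$, $Q_0$ and $H$ respectively.

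\subsection{Solutions of the homogeneous equations}

Let $\cM_j$ be the $\cK$-module of $S^jE$-valued functions which are polynomial in $\Pi$ and parallel along geodesics. Such objects are generalized Killing tensors in the sense of \cite{gkt}. Clearly $\lambda_0,\lambda_1\in\cM_1$. In Grassmann degrees $0,\dots,4$, the solutions of $d_0\cJ_p=0$ are
\begin{equation}\label{list}
\cK,\qquad \cM_1\oplus\cM_1,\qquad \cM_2\oplus\sum_i\cK S_i,\qquad S_1(\cM_1\oplus\cM_1),\qquad \cK S_1^2 .
\end{equation}
In degree three we have used that multiplication by $f_1$ is a parallel isomorphism $\Lambda^1\to\Lambda^3$.

\subsubsection{Additional solutions on the isotropic space:}

For $n=1$, use the natural orthonormal frame of (\ref{gh}) to write $\Pi$ as the quaternion $U^{-1/2}(Uq+\vec p\,)$. The parallel complex structures act by right multiplication, and the anti-self-dual forms act by left multiplication. When quaternions are written as $2\times2$ matrices, the columns of $\Pi$ are $\lambda_0$ and $\lambda_1$. Put
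\[
Y=(Y_0,Y_1)=U^{1/2}\vec L+\frac\mu2\,\Pi\,\frac{\vec r}r .
\]
Since $\vec L$ is orthogonal to $\vec p$ and $\vec r$, formula (\ref{RL}) gives
\begin{equation}\label{quat}
\bar\Pi Y=-\vec N,\qquad \bar\Pi\vec L\,\Pi=-2(q\vec N+H\vec J),\qquad
|Y|^2=\vec J^{\,2}-\mu^2q^2+\tfrac12\mu^2H .
\end{equation}
The first two identities say that $Y$, and the form $\sigma_L$ given by left multiplication by $\vec L$, have constant components in the parallel frame $\Pi,\Pi\mathbf{i},\Pi\mathbf{j},\Pi\mathbf{k}$. They also express both objects as quotients of smooth tensors by powers of $H$, so both extend smoothly over the centre. Thus $Y_0,Y_1\in\cM_1$ and $\sigma_L\in\cM_2$.

The covector $Y$ is linear in $\Pi$ and orthogonal to it. It therefore comes from a Killing--Yano tensor, the fourth one of \cite{gr}. We denote its supercharge by $Q_Y$.

\subsubsection{The general solution:}

\begin{lemma}\label{modules}
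Except on the isotropic space, $\cM_1$ is generated over $\cK$ by $\lambda_0,\lambda_1$, and $\cM_2$ by their pairwise products. On the isotropic space, $\cM_1$ is generated by $\lambda_0,\lambda_1,Y_0,Y_1$, and $\cM_2$ by their pairwise products and $\sigma_L$.
\end{lemma}

\begin{proof}
For $\sigma\in\cM_j$ and an auxiliary variable $t$, put
\[
F_\sigma(t)=\langle\sigma,(\lambda_1-t\lambda_0)^j\rangle=\sum_aF_at^a\in\cK[t].
\]
This map is multiplicative, and $F_{\lambda_a}=2Ht^a$. Hence
\begin{equation}\label{recover}
(2H)^j\sigma=\sum_aF_a\lambda_0^{j-a}\lambda_1^a .
\end{equation}
So it suffices to make $F_\sigma$ divisible by $H^j$, by subtracting multiples of the proposed generators. Restriction to $\lambda_1=\zeta\lambda_0$ gives two facts:
\begin{itemize}
\item $\widehat F_\sigma(t)=(\zeta-t)^jh$, with $h,\dots,\zeta^jh\in R$;
\item if $j=2$ and $F_\sigma=HG$, then $\widehat G(\zeta)=0$, by (\ref{recover}).
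\end{itemize}
Except on the isotropic space, Section 4.1 and (\ref{tri}) show that $\zeta$ is transcendental over $R$. The two facts then give $\widehat F_\sigma=0$ and $\widehat G=0$, as required.

Consider now the isotropic space. By (\ref{quat}), the $\langle Y_a,\lambda_b\rangle$ are symmetric in $a,b$ and span the components of $\vec N$. The transform of $\langle Y_a,\lambda_b\rangle$ is $\zeta^{a+b}$ times that of $\langle Y_0,\lambda_0\rangle$. By Lemma \ref{one}(ii), the latter is a nonzero constant multiple of $\kappa$. Rescaling $\kappa$, we obtain
\[
\widehat F_{Y_a}=\zeta^a\kappa\,(\zeta-t).
\]
Lemma \ref{one}(i) now settles the case $j=1$.

For $j=2$, put $N(t)=F_{Y_1}-tF_{Y_0}$, so that $\widehat N(t)=\kappa(\zeta-t)^2$. By Lemma \ref{one}(ii) and Theorem \ref{th1},
\[
F_\sigma=KN(t)+HG(t),\qquad K\in\cK,\quad G\in\cK[t].
\]
The discriminant of $F_\sigma$ is divisible by $\langle\lambda_0,\lambda_1\rangle^2=4H^2$. That of $N(t)$ is a nonzero multiple of $\det\langle Y_a,\lambda_b\rangle=2H|Y|^2$. Expanding the former, dividing by $H$ and taking transforms, we find
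\[
\widehat K^2\,\widehat{|Y|^2}\in(\kappa,\zeta\kappa,\zeta^2\kappa)\subset I .
\]
By (\ref{quat}), the transform of $|Y|^2$ is a nondegenerate quadratic form in $w,T_0,T_1,T_2$, so it is not in $I$. Since $I$ is prime, $\widehat K\in I$. The products $Y_aY_b$ have $\widehat K=\zeta^{a+b}\kappa$, and by (\ref{quat}) the form $\sigma_L$ has $\widehat K$ equal to a nonzero multiple of $w$. After subtraction we may therefore assume $F_\sigma=HG$.

Then $\widehat G=(\zeta-t)(h_0+h_1t)$, where $\zeta h_0$, $\zeta h_1-h_0$ and $h_1$ lie in $R$. It follows that $h_0$ is holomorphic over both charts. So $h_a,\zeta h_a\in R$ for $a=0,1$, and Lemma \ref{one}(i) gives $h_a\in\kappa R+\zeta\kappa R$. The product $\lambda_aY_b$ has $\widehat G=2t^a\zeta^b\kappa(\zeta-t)$. Subtracting multiples of these products makes $\widehat G$ vanish.
\end{proof}

\section{Anisotropic Taub NUT Spinning Spaces}

It remains to decide which solutions of the homogeneous equations extend to solutions of (\ref{gke}). We treat the two exceptional spaces first.

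\subsection{The spin--orbit integral of the isotropic space}

\begin{lemma}\label{spinorbit}
For $n=1$ there is an even integral $\Lambda\in\cA$ with leading term $\sigma_L$.
\end{lemma}

\begin{proof}
Expansion in the parallel frame expresses $H^2\sigma_L$ as a combination of the products $Q_AQ_B$, $A,B=0,\dots,3$, with coefficients in $\cK$. By (\ref{quat}), the integral $\{Q_i,Q_Y\}$ has leading term a nonzero multiple of $N_i$. So by Theorem \ref{th1}, each coefficient extends to an even integral.

Substituting these extensions gives an integral $H^2\sigma_L+GS_1^2$, where $G$ is polynomial in $\Pi$. By (\ref{gke}), $d_0G$ is divisible by $H^2$. Two applications of the last statement of Theorem \ref{th1} give
\[
G=K_0+HK_1+H^2G_2,\qquad K_0,K_1\in\cK .
\]
Since $(K_0+HK_1)S_1^2$ is conserved, so is $\Lambda=\sigma_L+G_2S_1^2$.
\end{proof}

The leading term of $\Lambda$ is the classical form of the spin--orbit operator $\vec\sigma\cdot(\vec r\times\vec p)+1$, which occurs in the Dirac theory on Taub--NUT space \cite{cv}.

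\subsection{The obstruction on the two-centre space}

The curvature takes values in $\Lambda^-$, and $\Lambda^-\wedge\Lambda^+=0$. So $(d_2K)S_i=0$, and for every $K\in\cK$ the functions
\begin{equation}\label{descent}
KS_i,\qquad \{Q_0,KS_i\},\qquad \{Q_1,KS_1\},\qquad \{Q_1,\{Q_0,KS_1\}\}
\end{equation}
belong to $\cA$. Their leading terms are nonzero multiples of $KS_i$, $KQ_i$, $KQ_0$ and $HK$. A related construction of conserved Dirac operators is given in \cite{cv}. The next lemma shows that the factor $H$ cannot always be removed.

\begin{lemma}\label{obstruction}
In type A with $n=2$, every $\cJ\in\cA$ has $\cJ_0\in\CC[q,J]+H\cK$.
\end{lemma}

\begin{proof}
We may assume that $\cJ$ is even. Put $K=\cJ_0$. Since $d_2K\in\Lambda^-$, the self-dual part of $\cJ_2$ lies in $\sum\cK S_i$. This part is itself an integral, so after subtracting it we may assume $\cJ_2\in\Lambda^-$.

The part of $\{Q_0,\cJ\}$ of degree one in $\psi$ is $-DK$ plus a constant multiple of $\cJ_2(\Pi,\cdot)$. It is parallel along geodesics. By Lemma \ref{modules}, it is a combination of the one-forms $(\lambda_a,0)$ and $(0,\lambda_a)$ with coefficients in $\cK$.

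Evaluate this identity at $\Pi=(\lambda,\zeta\lambda)$, on the vector $X$ dual to $(\chi,\zeta\chi)$, which has type $(0,1)$. The plane spanned by $\Pi$ and $X$ is self-dual, so $\cJ_2(\Pi,X)=0$. Each of the four one-forms takes a value $\pm\frac12\zeta^l\langle\lambda,\chi\rangle$ with $0\leq l\leq2$. Hence
\begin{equation}\label{DK}
D_XK=\langle\lambda,\chi\rangle\,h\qquad\text{for some }h\in R[\zeta].
\end{equation}

We now compute the left side on twistor space. Put $(\eta^1,\eta^2)=(\eta,\log\xi_+)$, and let a dot denote $\partial/\partial\zeta$ at a fixed point of $M$. The covector $\Pi=p_a\,d_M\eta^a$ pulls back to $p_a(d\eta^a-\dot\eta^ad\zeta)$. Its twistor momenta are therefore $(u,w)=(p_1,p_2)$ and $\ell=-p_a\dot\eta^a$.

The one-forms $d_M\eta^a$ are holomorphic for a K\"ahler structure, so they are parallel in the direction $X$. Also $X\eta^a=0$ for all $\zeta$, which gives $X\dot\eta^a=-\dot X\eta^a$. Consequently
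\[
D_XK=-p_a(X\dot\eta^a)\,\frac{\partial\widehat K}{\partial\ell}
=\Pi(\dot X)\,\frac{\partial\widehat K}{\partial\ell}
=\tfrac12\langle\lambda,\chi\rangle\,\frac{\partial\widehat K}{\partial\ell}.
\]
Comparison with (\ref{DK}) gives $\partial\widehat K/\partial\ell\in R[\zeta]$.

Write $\widehat K=\phi(w,T_1,\gamma)$. By (\ref{PT}) and (\ref{gamma}),
\[
\frac{\partial\widehat K}{\partial\ell}=\zeta\,\frac{\partial\phi}{\partial T_1}+\eta w\,\frac{\partial\phi}{\partial\gamma}.
\]
Since $\eta$ is transcendental over $R[\zeta]$, we conclude that $\partial\phi/\partial\gamma=0$.
\end{proof}

\subsection{The complete algebra of integrals}

\begin{theorem}\label{th2}
On an anisotropic Taub--NUT space, every solution of the generalized Killing equations which is polynomial in the momenta is a polynomial in
\[
H,\qquad Q_0,\dots,Q_3,\qquad S_1,S_2,S_3,\qquad \cJ_X\quad(X\text{ a Killing vector}),
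\]
with the following two exceptions.
\begin{enumerate}
\item On the isotropic space one adds $Q_Y$, $\{S_i,Q_Y\}$, $\{Q_i,Q_Y\}$ and $\Lambda$. The integral $\Lambda$ is not a polynomial in the other generators.
\item On the two-centre space one adds the integrals (\ref{descent}) for $K=C^m$, $m\geq1$. A Killing tensor has a polynomial spinning extension if and only if it lies in $\CC[q,J]+H\cK$. In particular, $C$ has none. The algebra $\cA$ is not finitely generated under multiplication.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\cA'$ be the algebra generated by the stated integrals. It suffices to show that every leading term of $\cA$ is a leading term of $\cA'$, because each subtraction then raises the Grassmann degree. We go through the list (\ref{list}).

In degree zero, Theorem \ref{th1} shows that $\cA'$ supplies all of $\cK$, except on the two-centre space. There it supplies $\CC[q,J]+H\cK$ by (\ref{descent}), and Lemma \ref{obstruction} excludes anything else.

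In every case, $\cA'$ supplies $\cK Q_A$ and $\cK S_i$. The identity and the three complex structures span the constant $2\times2$ matrices acting on $E\oplus E$. So the $Q_A$ span the same space as $(\lambda_a,0)$ and $(0,\lambda_a)$. The bracket with $S_i$ acts on one-forms as a multiple of the $i$th complex structure. Hence the leading terms of $Q_Y$ and $\{S_i,Q_Y\}$ span the same space as $(Y_a,0)$ and $(0,Y_a)$. By Lemma \ref{modules}, this settles degree one.

For $\sigma,\tau\in\cM_1$, the product of $(\sigma,0)$ and $(0,\tau)$ has anti-self-dual part $\sigma\tau$, and its self-dual part lies in $\sum\cK S_i$. Lemmas \ref{modules} and \ref{spinorbit} therefore settle degree two. Multiplication by $S_1$ settles degrees three and four.

To see that $\Lambda$ is needed, give $\Pi$ weight $1$ and $\psi$ weight $\frac12$. The other generators are homogeneous, and $\sigma_L$ has weight two. A polynomial of weight two in those generators is a linear combination of
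\[
H,\qquad \{Q_i,Q_Y\},\qquad \cJ_X\cJ_{X'},\qquad \cJ_XS_i,\qquad S_iS_j .
\]
The functions $H$, $N_i$ and the quadratic monomials in $q,\vec J$ are linearly independent. If the combination has no part of Grassmann degree zero, it therefore involves only the last two kinds of terms. Its part of degree two is then self-dual, and cannot equal $\sigma_L$.

On the two-centre space, setting $\psi=0$ and then $q=J=0$ maps $\cA$ onto $\CC+H\,\CC[H,C]$. In this algebra the elements $HC^m$, $m\geq0$, are linearly independent modulo the square of the ideal $H\,\CC[H,C]$. So it is not finitely generated, and neither is $\cA$.
\end{proof}

\section{Concluding Remarks}

We have determined all polynomial integrals of motion, for spinless and spinning particles, on all complete non-flat hyper-K\"ahler ALF spaces. The geometric input was the published classification of these spaces and of their twistor spaces.

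The first result is that anisotropy does not preserve the Kepler-type symmetry. Within this class, the Runge--Lenz algebra which \cite{vt} sought to carry over exists only on the isotropic space, where $m$ is constant. One hidden integral remains on the two-centre space. No other space has one, in any rank. Since Killing tensors continue along paths, these statements also hold on connected open subsets of the simply connected spaces. In particular, the Atiyah--Hitchin metric has no local hidden symmetry.

The second result is the general solution of the generalized Killing equations. On the isotropic space it requires the spin--orbit integral $\Lambda$ in addition to the charges built from Killing vectors and Killing--Yano tensors. On the two-centre space, spin obstructs the polynomial extension of $C$, although $HC$ does extend. The integral $C$ thus survives as a rational function of the momenta, with $H$ in the denominator.

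Our arguments do not address integrals which are merely smooth, multi-centre metrics with arbitrary harmonic potential, or vacua which are not hyper-K\"ahler.

\begin{thebibliography}{99}

\bibitem{haw} S. W. Hawking, Phys. Lett. A 60 (1977) 81.

\bibitem{kk} R. D. Sorkin, Phys. Rev. Lett. 51 (1983) 87; D. J. Gross and M. J. Perry, Nucl. Phys. B 226 (1983) 29.

\bibitem{gm} G. W. Gibbons and N. S. Manton, Nucl. Phys. B 274 (1986) 183.

\bibitem{gr} G. W. Gibbons and P. J. Ruback, Phys. Lett. B 188 (1987) 226; Commun. Math. Phys. 115 (1988) 267.

\bibitem{grh} G. W. Gibbons, R. H. Rietdijk and J. W. van Holten, Nucl. Phys. B 404 (1993) 42.

\bibitem{vh} J. W. van Holten, Phys. Lett. B 342 (1995) 47.

\bibitem{vv} D. Vaman and M. Visinescu, \emph{Generalized Killing equations and Taub-NUT spinning space}, hep-th/9602015; \emph{Supersymmetries and constants of motion in Taub-NUT spinning space}, hep-th/9805116.

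\bibitem{vt} S. I. Vacaru and O. Tintareanu-Mircea, \emph{Anholonomic frames, generalized Killing equations, and anisotropic Taub NUT spinning spaces}, Nucl. Phys. B 626 (2002) 239.

\bibitem{min} V. Minerbe, \emph{Rigidity for multi-Taub-NUT metrics}, J. Reine Angew. Math. 656 (2011) 47.

\bibitem{cc} G. Chen and X. Chen, \emph{Gravitational instantons with faster than quadratic curvature decay (II)}, arXiv:1508.07908, Theorems 1.2 and 1.3.

\bibitem{ck} S. A. Cherkis and A. Kapustin, Commun. Math. Phys. 203 (1999) 713.

\bibitem{ch} S. A. Cherkis and N. J. Hitchin, \emph{Gravitational instantons of type $D_k$}, hep-th/0310084.

\bibitem{ah} M. F. Atiyah and N. J. Hitchin, \emph{The Geometry and Dynamics of Magnetic Monopoles}, Princeton University Press, 1988.

\bibitem{val} G. Valent, \emph{Integrability versus separability for the multi-centre metrics}, hep-th/0309207; see Eqs. (53), (64) and (65) there.

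\bibitem{vby} G. Valent and H. Ben Yahia, \emph{Integrable geodesic flows and Multi-Centre versus Bianchi A metrics}, math-ph/0605072.

\bibitem{ffk} R. Fariello, H. Forkel and G. Krein, \emph{Regular and chaotic interactions of two BPS dyons at low energy}, hep-th/0508233.

\bibitem{ara} B. Araneda, \emph{Hyper-K\"ahler instantons, symmetries, and flat spaces}, arXiv:2312.16136.

\bibitem{ncentre} S. V. Bolotin and P. Negrini, Ergodic Theory Dynam. Systems 21 (2001) 383; A. Knauf and I. A. Taimanov, math/0401202; M. Shibayama, J. Differential Equations 265 (2018) 2461.

\bibitem{leb} C. LeBrun, Trans. Amer. Math. Soc. 278 (1983) 209; F. A. Belgun, \emph{On the Weyl tensor of a self-dual complex 4-manifold}, math/0002029.

\bibitem{kol} V. N. Kolokoltsov, Math. USSR Izv. 21 (1983) 291; S. V. Bolotin and V. V. Kozlov, Izv. Math. 81 (2017) 671.

\bibitem{bceg} T. Branson, A. \v{C}ap, M. Eastwood and A. R. Gover, Int. J. Math. 17 (2006) 641.

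\bibitem{pen} R. Penrose, Gen. Rel. Grav. 7 (1976) 31; N. J. Hitchin, A. Karlhede, U. Lindstr\"om and M. Ro\v{c}ek, Commun. Math. Phys. 108 (1987) 535.

\bibitem{gkt} C. D. Collinson and L. Howarth, Gen. Rel. Grav. 32 (2000) 1767; C. Arias, D. Kop\v{c}an, D. Kubiz\v{n}\'ak and M. Mili\v{c}ka, arXiv:2607.18871.

\bibitem{cv} I. I. Cot\u{a}escu and M. Visinescu, \emph{Dynamical algebra and Dirac quantum modes in Taub-NUT background}, hep-th/0102083.

\end{thebibliography}

\end{document}
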